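\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bG{\mathbb G}
\newcommand\bK{\mathbb K}
\newcommand\bL{\mathbb L}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cU{\mathcal U}
\newcommand\bg{\mathbf g}
\newcommand\bh{\mathbf h}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\tp{\mathsf T}
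\DeclareMathOperator{\diag}{diag}

\title{Faithful models and bounded generation for quantum reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N\ge5$ we embed the Hopf $*$-algebras of the quantum permutation group $S_N^+$ and of the quantum reflection groups $H_N^{s+}$ into matrix algebras over the group algebra of a free group. This strengthens the residual finiteness theorem of Brannan, Chirvasitu and Freslon. The method also makes that theorem effective: a non-zero element of degree $n\ge3$ survives in a $*$-representation of dimension $n-1$. We then sharpen their results on topological generation and inner unitarity. For $N\ge6$ the quantum group $H_N^{s+}$ is a product of three conjugates of $H_{N-1}^{s+}$, and for $N\ge5$ it has an inner faithful model of dimension two. Neither number can be lowered.
\end{abstract}

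\tableofcontents

\section{Introduction}

A {\it magic unitary} is a square matrix of Hilbert space projections in which every row and every column adds up to the identity. The entries of the universal $N\times N$ magic unitary generate the Hopf $*$-algebra $\cA(S_N^+)$ of Wang's {\it quantum permutation group} \cite{Wan}. Replacing the projections by normal partial isometries whose non-zero spectrum consists of $s^{th}$ roots of unity leads to the {\it quantum reflection groups} $H_N^{s+}$ of \cite{BV}, with $H_N^{1+}=S_N^+$. The algebras $\cA(H_N^{s+})$ are the group algebras of discrete quantum groups, and this paper is about how well they can be seen through matrices.

The basic results are due to Brannan, Chirvasitu and Freslon \cite{BCF}, who built on work on free unitary and orthogonal quantum groups in \cite{Chi,BCV}. They prove the following.
\begin{itemize}
\item {\it Residual finiteness}: for $N\ge4$, finite-dimensional $*$-representations separate the points of $\cA(H_N^{s+})$.
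\item {\it Topological generation}: $H_N^{s+}$ is generated by $S_N$ and $H_{N-1}^{s+}$ for $N\ge6$, and also for $N=5$ if $s=1$.
\item {\it Inner unitarity}: for $N\notin[6,9]$, some finite-dimensional $*$-representation of $\cA(S_N^+)$ annihilates no non-zero Hopf $*$-ideal. For $N\ge 10$ their representation has dimension $3N$.
\end{itemize}
These results were later extended to quantum automorphism groups of finite-dimensional C$^*$-algebras \cite{BEHY} and to free wreath products with amalgamation \cite{Fre}. In \cite{BCF} residual finiteness is deduced from topological generation. The step from $N=4$ to $N=5$ rests on a theorem of Banica \cite{Ban}, and through it on the classification of subfactors of index $5$. The separating representations are tensor products of small ones, and the number of factors is not estimated.

We construct representations directly instead. Write $\bC\bF_2$ for the complex group algebra of the free group on two generators. Our main result is the following (Theorem \ref{th.free}).

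\begin{theoremN}
For $N\ge5$ and $1\le s\le\infty$ there are an integer $k$ and an injective unital $*$-homomorphism $\cA(H_N^{s+})\to M_k(\bC\bF_2)$.
\end{theoremN}

Residual finiteness is thus inherited from the free group. The embedding is explicit, and its injectivity needs only linear algebra. The same conclusion follows for the quantum groups $O_n^+$ with $n\ge3$ and $\mathrm{Aut}^+(B)$ with $\dim B\ge5$ (Corollary \ref{cor.others}).

By analogy with residual finiteness growth for groups \cite{Bou}, one can also ask how large a representation is needed to detect a given element. We prove (Theorem \ref{th.linear}):

\begin{theoremN}
Let $N\ge5$, $1\le s\le\infty$ and $n\ge3$. Every non-zero element of $\cA(H_N^{s+})$ of degree at most $n$ is non-zero in some $*$-representation of dimension at most $n-1$.
\end{theoremN}

The bound is exact for $n=3,4,5$, and for every $n$ it is within a factor of two of the best bound that is independent of $N$. For fixed $N$ and finite $s$, the dimension needed has the same growth as for $\bC\bF_2$, and is at least of order $n/\log n$ (Proposition \ref{pr.lower}). We do not determine its exact value for $n\ge6$. For $N=4$, where we do not obtain an embedding, dimension $8n$ suffices (Proposition \ref{pr.four}).

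The same analysis of top-degree terms upgrades topological generation to a decomposition in the manner of Euler angles (Theorem \ref{th.bounded}; products of quantum subgroups are explained in Definition \ref{def.prod}).

\begin{theoremN}
Let $1\le s\le\infty$. For $N\ge6$ the quantum group $H_N^{s+}$ is a product of three $S_N$-conjugates of $H_{N-1}^{s+}$, and not of two. For $N=5$ it is topologically generated by $S_5$ and $H_4^{s+}$, but is not a finite product of copies of them.
\end{theoremN}

Topological generation for $N=5$ was left open in \cite[Remark 3.13]{BCF}. Finally, we bring the dimension in the inner unitarity theorem down to its minimum, for all $s$ and with no gap in $N$ (Theorem \ref{th.two}).

\begin{theoremN}
For $N\ge5$ and $1\le s\le\infty$, and also for $N=4$ and $s=1$, there is an inner faithful $*$-homomorphism $\cA(H_N^{s+})\to M_2(\bC)$.
\end{theoremN}

Several of the ingredients have precedents. Detecting a word by making it act along a path is the classical way of separating points in free groups and free algebras. Non-commuting $2\times2$ blocks are used to build magic unitaries in \cite{Wan}, \cite[Lemma 4.5]{BCF} and \cite{JW}. McCarthy \cite{McC} showed with a matrix model that a {\it monomial} in the generators of $\cA(S_N^+)$ vanishes only for the obvious reasons. The device of restricting non-crossing partitions to a smaller set of indices is taken from \cite[Proposition 3.5]{BCF}.

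Section \ref{se.prel} fixes notation and lists the results we quote. The first two theorems above are proved in Section \ref{se.rf}, the third in Section \ref{se.gen} and the fourth in Section \ref{se.inner}. Subfactors enter, through \cite{BCF}, only in the fourth theorem and in the case $N=5$ of the third.

\section{Preliminaries}\label{se.prel}

\subsection{Generalities}

We write $\cA(\bG)$ for the Hopf $*$-algebra of a compact quantum group $\bG$. A quantum subgroup $\bK<\bG$ is given by a surjective Hopf $*$-morphism $q_\bK:\cA(\bG)\to\cA(\bK)$. A family of quantum subgroups {\it topologically generates} $\bG$ if no proper quantum subgroup contains them all. By Tannaka--Krein duality, a quantum subgroup is all of $\bG$ as soon as it has the same fixed vectors as $\bG$ in every representation of $\bG$. For homomorphisms $\pi,\rho$ defined on $\cA(\bG)$ we put $\pi*\rho=(\pi\otimes\rho)\circ\Delta$.

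\begin{definition}\label{def.prod}
We say that $\bG$ is the {\it product} of its quantum subgroups $\bK_1,\dots,\bK_m$, and write $\bG=\bK_1\cdots\bK_m$, if
\[
q_{\bK_1}*\cdots*q_{\bK_m}:\cA(\bG)\to\cA(\bK_1)\otimes\cdots\otimes\cA(\bK_m)
\]
is injective.
\end{definition}

For finite groups this has its usual meaning, and for compact Lie groups it says that the product set is Zariski dense. It implies topological generation, since a Hopf ideal annihilated by every $q_{\bK_i}$ is annihilated by their convolution.

\subsection{Quantum reflection groups}

Let $[N]=\{1,\dots,N\}$ and let $\mu_s$ be the group of $s^{th}$ roots of unity. For $s=\infty$ we let $\bZ_s=\bZ$ and take $\mu_s$ to be the circle. The algebra $\cA(H_N^{s+})$ is the dense $*$-subalgebra generated by the elements $u^g_{ij}$ ($i,j\in[N]$, $g\in\bZ_s$) of the universal unital C$^*$-algebra with relations
\begin{equation}\label{eq:rel}
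u_{ij}^gu_{ij}^h=u_{ij}^{g+h},\qquad (u_{ij}^g)^*=u_{ij}^{-g},\qquad \sum_ip_{ij}=\sum_jp_{ij}=1,\quad\text{where }p_{ij}=u_{ij}^0 .
\end{equation}
The usual generators are $u_{ij}=u_{ij}^1$. Note that $u^g_{ij}u^h_{kl}=0$ if exactly one of $i=k$ and $j=l$ holds.

Each matrix $u^g=(u_{ij}^g)$ is a representation of $H_N^{s+}$ on a copy $V^g$ of $\bC^N$, with basis $e_1,\dots,e_N$. For $\bg\in\bZ_s^n$ we write $V^\bg=V^{g_1}\otimes\cdots\otimes V^{g_n}$. Its coefficients are
\[
u^\bg_{\bi\bj}=u^{g_1}_{i_1j_1}\cdots u^{g_n}_{i_nj_n}\qquad(\bi,\bj\in[N]^n).
\]
For $I\subset[N]$ we denote by $H_I^{s+}$ the copy of $H_{|I|}^{s+}$ obtained by sending $u_{ij}^g$ to $\delta_{ij}$ unless $i,j\in I$. Thus $H_{N-1}^{s+}=H_{[N-1]}^{s+}$.

A partition of the tensor legs of $V^\bh$ and $V^\bg$ defines a {\it partition map} $V^\bh\to V^\bg$, whose matrix entry is $1$ if the indices are constant on each block and $0$ otherwise. A block is {\it balanced} if its labels from $\bh$ and its labels from $\bg$ have the same sum in $\bZ_s$. We will use the following known facts.

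\begin{theorem}\label{th.known}
\begin{enumerate}
\item[(a)] For $N\ge4$ the non-crossing partition maps are linearly independent, and those with all blocks balanced span $\hom_{H_N^{s+}}(V^\bh,V^\bg)$ \cite{BC1,BV,Lem}.
\item[(b)] Four-dimensional $*$-representations separate the points of $\cA(S_4^+)$ \cite{BC2}.
\item[(c)] No quantum group lies strictly between $S_4$ and $S_4^+$ \cite{BB1}.
\item[(d)] For $N\ge5$, $S_N^+$ is topologically generated by $S_N$ and $S_4^+$ \cite[Corollary 3.4]{BCF}.
\end{enumerate}
\end{theorem}

\subsection{Degree and symbols}

From now on $\cA=\cA(H_N^{s+})$. Let $\cA_n$ be the span of the products of at most $n$ elements $u^g_{ij}$. The {\it degree} of $x$ is the least $n$ with $x\in\cA_n$. It is at most the degree of $x$ as a polynomial in the $u_{ij}$ and $u_{ij}^*$.

A {\it contraction} of $V^\bg$ is one of the following intertwiners, tensored with identities:
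\begin{itemize}
\item the map $V^{g_t}\otimes V^{g_{t+1}}\to V^{g_t+g_{t+1}}$, $e_i\otimes e_j\mapsto\delta_{ij}e_i$;
\item for $g_t=0$, the map $V^{g_t}\to\bC$, $e_i\mapsto1$.
\end{itemize}
Let $W^\bg\subset V^\bg$ be the common kernel of the contractions. It consists of the functions on $[N]^n$ that vanish when two consecutive indices agree and that sum to zero in the $t^{th}$ index whenever $g_t=0$. We use the bilinear pairing
\[
(X,\xi\otimes\eta)=\sum_{\bi,\bj}X_{\bi\bj}\,\xi_\bi\,\eta_\bj .
\]
It is non-degenerate on $W^\bg\otimes W^\bg$, because $W^\bg$ is stable under complex conjugation.

\begin{lemma}\label{le.symbol}
If $x$ has degree $n\ge1$, then
\begin{equation}\label{eq:symbol}
x\equiv\sum_{\bg\in\bZ_s^n}\sum_{\bi,\bj}X^\bg_{\bi\bj}\,u^\bg_{\bi\bj}\pmod{\cA_{n-1}}
\end{equation}
for a non-zero, finitely supported family of tensors $X^\bg\in W^\bg\otimes W^\bg$.
\end{lemma}
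\begin{proof}
The space $V^\bg$ is spanned by $W^\bg$ and the ranges of the transposed contractions. A vector $\xi$ in such a range is either supported on $\{i_t=i_{t+1}\}$, or independent of an index $i_t$ with $g_t=0$. In both cases \eqref{eq:rel} gives $\sum_\bi\xi_\bi u^\bg_{\bi\bj}\in\cA_{n-1}$. The same holds for column indices. The family is non-zero because $x\notin\cA_{n-1}$.
\end{proof}

We call $(X^\bg)$ a {\it symbol} of $x$.

\section{Faithful models and residual finiteness}\label{se.rf}

\subsection{Elementary tensors}

A {\it root} is a vector $e_i-e_j$ with $i\ne j$.

\begin{definition}
A tensor $\alpha=\alpha_1\otimes\cdots\otimes\alpha_n\in V^\bg$ is {\it elementary} if $\alpha_t$ is a root when $g_t=0$, $\alpha_t$ is a basis vector when $g_t\ne0$, and consecutive factors have disjoint supports.
\end{definition}

Elementary tensors lie in $W^\bg$. The next statement is the source of the hypothesis $N\ge5$.

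\begin{proposition}\label{pr.span}
For $N\ge5$ the elementary tensors span $W^\bg$.
\end{proposition}
\begin{proof}
Write $W_m=W^{(g_1,\dots,g_m)}$. For $S\subset[N]$ let $W_m(S)$ be the subspace of functions that vanish when the last index is in $S$, and put $W_0=W_0(S)=\bC$. The elements of $W_{m+1}$ are the sums
\[
F=\sum_iF_i\otimes e_i,\qquad F_i\in W_m(\{i\}),
\]
subject to $\sum_iF_i=0$ if $g_{m+1}=0$.

{\bf (Step 1)} We claim that if $|S|\le1$ and $j,k\notin S$ are distinct, then
\begin{equation}\label{eq:split}
W_m(S)=W_m(S\cup\{j\})+W_m(S\cup\{k\}).
\end{equation}
This is clear for $m=0$. Assume it for $m$ and let $F\in W_{m+1}(S)$. If $g_{m+1}\neq0$, put $G=F_k\otimes e_k$. If $g_{m+1}=0$, choose distinct $a,b\notin S\cup\{j,k\}$, which is possible as $N\ge5$. By induction $F_k=G_a+G_b$ with $G_a\in W_m(\{a\})$ and $G_b\in W_m(\{b\})$, and we put
\[
G=F_k\otimes e_k-G_a\otimes e_a-G_b\otimes e_b .
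\]
In both cases $G\in W_{m+1}(S\cup\{j\})$ and $F-G\in W_{m+1}(S\cup\{k\})$.

{\bf (Step 2)} We show by induction on $m$ that for every $S$ the space $W_m(S)$ is spanned by the elementary tensors it contains. Let $F\in W_{m+1}(S)$. If $g_{m+1}\ne0$, apply the induction hypothesis to each $F_i$.

Suppose $g_{m+1}=0$. If at most one index lies outside $S$, then $F=0$. Otherwise fix distinct $j,k\notin S$. For each $i\notin S\cup\{j,k\}$, use \eqref{eq:split} to write $F_i=F_i'+F_i''$ with $F_i'\in W_m(\{i,j\})$ and $F_i''\in W_m(\{i,k\})$. Then
\[
F-\sum_{i\notin S\cup\{j,k\}}\big(F_i'\otimes(e_i-e_j)+F_i''\otimes(e_i-e_k)\big)
\]
is an element of $W_{m+1}$ whose last index is supported in $\{j,k\}$. It therefore equals $G\otimes(e_j-e_k)$ with $G\in W_m(\{j,k\})$. Now apply the induction hypothesis to $F_i'$, $F_i''$ and $G$.
\end{proof}

\subsection{Gluing small blocks}

A {\it link} is a pair $\ell=(\alpha,\beta)$ of two roots or of two basis vectors. Its {\it rows} are the support of $\alpha$ and its {\it columns} are the support of $\beta$. Two links are {\it compatible} if they have no row and no column in common. So a pair of elementary tensors in $V^\bg$ gives a sequence of links in which consecutive terms are compatible.

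Let $Q^+,Q^-$ be mutually orthogonal projections with sum $P$. Let $Y$ be a unitary on the range of $P$, extended by zero, that commutes with $Q^\pm$ and satisfies $Y^s=P$ if $s<\infty$; we set $Y^0=P$. With this data and a link $\ell$ we associate the $N\times N$ operator matrices
\begin{equation}\label{eq:block}
b_\ell^g=
\begin{cases}
A^+\otimes Y^gQ^++A^-\otimes Y^gQ^-&\text{if $\alpha,\beta$ are roots,}\\
\alpha\beta^\tp\otimes(Y^gQ^++Q^-)&\text{if $\alpha,\beta$ are basis vectors.}
\end{cases}
\end{equation}
Here $A^\pm$ are the positive and negative parts of $\alpha\beta^\tp$. They are the matrices of the two bijections from the columns of $\ell$ to its rows. We put $\epsilon_\ell=0$ in the first case of \eqref{eq:block} and $\epsilon_\ell=1$ in the second.

\begin{lemma}\label{le.glue}
Let $(E_v)$ be finitely many projections with sum $1$, whose indices we call nodes. Consider a finite family of links, each attached to a set of nodes, such that any two links attached to a common node are compatible. For each link $\ell$ choose $Q_\ell^\pm$ and $Y_\ell$ as above, where $P_\ell$ is the sum of the $E_v$ over the nodes of $\ell$. For each node $v$ let $B_v$ be the matrix of a bijection from the columns to the rows that are not used by the links attached to $v$. Then
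\[
\pi(u^g)=\sum_\ell b_\ell^g+\sum_vB_v\otimes E_v
\]
defines a $*$-representation of $\cA$.
\end{lemma}
\begin{proof}
Fix a row $i$. The projections occurring in it are $Q_\ell^+$ and $Q_\ell^-$ for each link having $i$ as a row, and $E_v$ for each node attached to no such link. By compatibility a node is attached to at most one such link. These projections therefore add up to $1$, and so are mutually orthogonal. The same is true for columns. Each entry $\pi(u^g_{ij})$ is thus an orthogonal sum of $g^{th}$ powers of unitaries on the ranges of some of these projections, and \eqref{eq:rel} follows.
\end{proof}

\subsection{A model over the free group}

\begin{theorem}\label{th.free}
For $N\ge5$ and $1\le s\le\infty$, the $*$-algebra $\cA(H_N^{s+})$ embeds unitally into $M_k(\bC\bF_2)$ for some $k$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the free product of a cyclic group $\langle y\rangle\cong\bZ_s$ and a free group with one generator $x_\ell$ for each link $\ell$. It has a finitely generated free subgroup of some finite index $m$, so $\bC\Gamma$ embeds unitally into $M_m(\bC\bF_2)$ as a $*$-algebra. It is therefore enough to embed $\cA$ into matrices over $\bC\Gamma\subset B(\ell^2\Gamma)$.

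Take as nodes all ordered pairs of compatible links, and let $d$ be their number. Put
\[
\mathrm{in}(\ell)=\{\text{nodes }(\ell',\ell)\},\qquad\mathrm{out}(\ell)=\{\text{nodes }(\ell,\ell')\}.
\]
These are disjoint non-empty sets of equal size, and we attach $\ell$ to their union. Let $F_\ell\in M_d(\bC)$ be supported on $\mathrm{in}(\ell)\times\mathrm{out}(\ell)$ and equal there to a unitary with no zero entry, such as a Fourier matrix. In $M_d(\bC)\otimes\bC\Gamma$ let $E_v$ be the diagonal matrix units, and define
\begin{gather*}
Z_\ell=F_\ell\otimes x_\ell,\qquad P_\ell=Z_\ell Z_\ell^*+Z_\ell^*Z_\ell,\qquad Q_\ell^\pm=\tfrac12\big(P_\ell\pm(Z_\ell+Z_\ell^*)\big),\\
Y_\ell=F_\ell F_\ell^*\otimes y+F_\ell^*F_\ell\otimes x_\ell^{-1}yx_\ell .
\end{gather*}
Since $Z_\ell$ is a partial isometry of square zero that commutes with $Y_\ell$, Lemma \ref{le.glue} applies and gives $\pi:\cA\to M_d(\bC\Gamma)$.

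Grade $\bC\Gamma$ by giving each $x_\ell$ weight $1$ and $y$ weight $0$. Then $\pi(u^g_{ij})$ has components of weight $-1$, $0$ and $1$ only. By \eqref{eq:block}, the component of weight $1$ is
\begin{equation}\label{eq:top}
\frac12\sum_{\ell=(\alpha,\beta)}\alpha_i\beta_j\;F_\ell\otimes(y^g-\epsilon_\ell)\,x_\ell .
\end{equation}
Let $\alpha,\beta\in V^\bg$ be elementary tensors of length $n\ge1$, put $\ell_t=(\alpha_t,\beta_t)$, and consider the group element
\[
\gamma=y^{g_1}x_{\ell_1}y^{g_2}x_{\ell_2}\cdots y^{g_n}x_{\ell_n}.
\]
It has weight $n$, so it does not occur in $\pi(\cA_{n-1})$. In $\pi(u^\bh_{\bi\bj})$, with $\bh\in\bZ_s^n$, it can only come from the product of the components \eqref{eq:top}. Distinct words of this shape are distinct elements of $\Gamma$, and the terms $-\epsilon_{\ell_t}$ do not contribute because $\epsilon_{\ell_t}=1$ forces $g_t\ne0$. Hence the coefficient of $\gamma$ in $\pi(u^\bh_{\bi\bj})$ is
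\begin{equation}\label{eq:coeff}
\delta_{\bg\bh}\,\alpha_\bi\,\beta_\bj\cdot2^{-n}F_{\ell_1}\cdots F_{\ell_n}.
\end{equation}
The sets $\mathrm{out}(\ell_t)$ and $\mathrm{in}(\ell_{t+1})$ meet in exactly one node. So each entry of $F_{\ell_1}\cdots F_{\ell_n}$ in $\mathrm{in}(\ell_1)\times\mathrm{out}(\ell_n)$ is a single product of non-zero numbers, and this matrix is non-zero.

Now let $x\in\ker\pi$ have degree $n\geq1$ and symbol $(X^\bg)$. By \eqref{eq:coeff} we have $(X^\bg,\alpha\otimes\beta)=0$ for all $\bg$ and all elementary $\alpha,\beta\in V^\bg$. Proposition \ref{pr.span} gives $X^\bg=0$ for all $\bg$, a contradiction. As $\pi$ is unital, it is injective.
\end{proof}

We record two by-products. The second is due to McCarthy \cite{McC}.

\begin{corollary}\label{cor.functionals}
Let $N\ge5$ and $n\ge1$.
\begin{enumerate}
\item[(a)] For $\bg\in\bZ_s^n$ and $\xi,\eta\in W^\bg$ there is a linear functional $\Phi^\bg_{\xi,\eta}$ on $\cA_n$ that vanishes on $\cA_{n-1}$ and sends $u^\bh_{\bi\bj}$ to $\delta_{\bg\bh}\xi_\bi\eta_\bj$ for all $\bh\in\bZ_s^n$.
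\item[(b)] If $i_t\ne i_{t+1}$ and $j_t\ne j_{t+1}$ for all $t$, then $p_{i_1j_1}\cdots p_{i_nj_n}\ne0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from \eqref{eq:coeff} and Proposition \ref{pr.span}. For (b), choose successively $k_t\notin\{i_{t-1},k_{t-1},i_t,i_{t+1}\}$. Then $\xi=\bigotimes_t(e_{i_t}-e_{k_t})$ is elementary and $\xi_\bi=1$. Choose $\eta$ likewise and apply (a).
\end{proof}

\begin{corollary}\label{cor.others}
The conclusion of Theorem \ref{th.free} holds for $\mathrm{Aut}^+(B)$, where $B$ is a finite-dimensional C$^*$-algebra with its Plancherel trace and $\dim B\ge5$, and for $O_n^+$ with $n\ge3$.
\end{corollary}
\begin{proof}
By \cite[Theorem A]{BEHY}, an iterated crossed product of $\cA(\mathrm{Aut}^+(B))$ by a finite abelian group is a matrix algebra over $\cA(S^+_{\dim B})$. This gives the first claim.

The even part of $\cA(O_n^+)$ is $\cA(\mathrm{Aut}^+(M_n))$ \cite{Ban99}. Let $E$ be the projection onto it along the odd part. Let $b_0=1$, and let $b_1,\dots,b_n$ be the first row of generators of $\cA(O_n^+)$. Then $\sum_ib_iE(b_ix)=x$ for all $x$. It follows that $\theta(x)=(E(b_ixb_j))_{i,j}$ is an injective $*$-homomorphism into matrices over the even part. Adding $\varepsilon(x)(1-\theta(1))$, where $\varepsilon$ is the counit, makes it unital.
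\end{proof}

\subsection{Quantitative residual finiteness}

Let $D_{N,s}(n)$ be the least $d$ such that the $*$-representations of $\cA$ of dimension at most $d$ separate the points of $\cA_n$.

\begin{theorem}\label{th.linear}
For $N\ge5$, $1\le s\le\infty$ and $n\ge3$ we have $D_{N,s}(n)\le n-1$.
\end{theorem}
\begin{proof}
It suffices to detect an element $x$ of degree exactly $n\ge1$ in dimension $d=\max(2,n-1)$. Let $(X^\bg)$ be a symbol of $x$. By Proposition \ref{pr.span} there are $\bg$ and elementary $\alpha,\beta\in V^\bg$ with $(X^\bg,\alpha\otimes\beta)\ne0$. Put $\ell_t=(\alpha_t,\beta_t)$.

Assume first that $n\geq3$. Let $f_1,\dots,f_d$ be the standard basis of $\bC^d$, and take $d$ nodes, with $E_v$ the projection onto $\bC f_v$. Given $\zeta\in\mu_s^n$ and signs $a,b\in\{\pm\}$, apply Lemma \ref{le.glue} to the following data, with the matrices $B_v$ fixed once and for all.
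\begin{itemize}
\item For $1<t<n$, attach $\ell_t$ to the nodes $t-1$ and $t$, and let $Q_t^\pm$ project onto $\bC(f_{t-1}\pm f_t)$.
\item Attach $\ell_1$ to the node $1$, with $Q_1^a=E_1$ and $Q_1^{-a}=0$.
\item Attach $\ell_n$ to the node $d$, with $Q_n^b=E_d$ and $Q_n^{-b}=0$.
\item For all $t$, let $Y_t=\zeta_tP_t$.
\end{itemize}
We obtain representations $\pi_{\zeta,a,b}$ in which all the $u^g_{ij}$ are tridiagonal. Put
\[
\Phi_\zeta(z)=\sum_{a,b}ab\,\langle f_1,\pi_{\zeta,a,b}(z)f_d\rangle .
\]
On a product of $m$ generators, each matrix coefficient here is a sum over walks of length $m$ from $1$ to $d$ with steps $0,\pm1$. The sign $a$ affects only the $(1,1)$ entries of the generators, and $b$ only the $(d,d)$ entries. So only walks that pause at both $1$ and $d$ contribute to $\Phi_\zeta$. No such walk is shorter than $d+1=n$, and exactly one has length $n$. Hence $\Phi_\zeta$ vanishes on $\cA_{n-1}$, and for $\bh\in\bZ_s^n$
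\[
\Phi_\zeta(u^\bh_{\bi\bj})=2^{1-d}\,\alpha_\bi\,\beta_\bj\prod_{t=1}^n(\zeta_t^{h_t}-\epsilon_{\ell_t}).
\]
Recall that $g_t\ne0$ whenever $\epsilon_{\ell_t}=1$. Integrating against Haar measure on $\mu_s^n$ therefore gives
\[
\int\Phi_\zeta(x)\prod_t\zeta_t^{-g_t}\,d\zeta=2^{1-d}(X^\bg,\alpha\otimes\beta)\ne0,
\]
so some $\pi_{\zeta,a,b}(x)$ is non-zero.

For $n=2$ use two nodes, and omit the link attached only to the last node together with the sign $b$. For $n=1$ omit both end links and both signs, so that $\ell_1$ joins the two nodes. The computation is the same.
\end{proof}

\begin{remark}
For $S_N^+$ the proof tests elements of a given degree on a finite list of magic unitaries, whose entries are tridiagonal matrices with coefficients in $\{0,1,\pm\frac12\}$.
\end{remark}

We turn to lower bounds. Define $D_{\bF_2}(n)$ in the same way as $D_{N,s}(n)$, using the filtration of $\bC\bF_2$ by word length.

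\begin{proposition}\label{pr.lower}
Let $N\ge5$ and $1\le s\le\infty$.
\begin{enumerate}
\item[(a)] $D_{N,s}(n)=n-1$ for $n=3,4,5$.
\item[(b)] $D_{N,s}(n)\ge\lfloor n/2\rfloor+1$ if $N\ge2n$.
\item[(c)] $D_{N,s}(4d\lceil\log_22d\rceil)>d$ for all $d\ge1$.
\item[(d)] If $s<\infty$, there is $C=C(N,s)$ such that $D_{\bF_2}(n)\le D_{N,s}(Cn)$ and $D_{N,s}(n)\le C\,D_{\bF_2}(Cn)$ for all $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Placing circulant matrices of spectral projections along the diagonal gives a magic unitary over $\bC[\bZ_{m_1}*\cdots*\bZ_{m_r}]$ whenever $\sum m_i\le N$, and hence a surjection from $\cA$ onto this group algebra. The elements of the free factors are images of linear combinations of the $p_{ij}$.

(a) Since $\cA$ is not commutative, $D_{N,s}(3)\ge2$. The monomials
\[
p_{11}p_{23}p_{12}p_{21}\qquad\text{and}\qquad p_{11}p_{23}p_{12}p_{21}p_{13}
\]
are non-zero by Corollary \ref{cor.functionals}. If the first survived in dimension at most $2$, or the second in dimension at most $3$, then $p_{11}+p_{12}+p_{13}=1$ would hold in that representation. But then
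\[
p_{23}p_{12}p_{21}=p_{23}(1-p_{11}-p_{13})p_{21}=0
\]
would hold there too, a contradiction.

(b) By the Amitsur--Levitzki theorem \cite{AL}, the standard polynomial $\sum_\sigma\mathrm{sgn}(\sigma)z_{\sigma(1)}\cdots z_{\sigma(2d)}$ vanishes on $M_d(\bC)$. It does not vanish on the generators of $\bZ_2^{*2d}$. Take $d=\lfloor n/2\rfloor$.

(c) Let $\omega=e^{2\pi i/3}$. The unitaries $a=2p_{11}-1$ and $b=1+(\omega-1)p_{34}+(\omega^2-1)p_{35}$ satisfy $a^2=b^3=1$ and map to the generators of $\bZ_2*\bZ_3$. So they generate a copy of $\bC[\bZ_2*\bZ_3]$ in $\cA$. The elements $ab,ab^2\in\cA_2$ generate a free monoid. Evaluate the standard polynomial on $2d$ distinct words of length $\lceil\log_22d\rceil$ in these two elements. The result is non-zero, and it vanishes in dimension at most $d$.

(d) Since $\bF_2<\bZ_2*\bZ_3$, the proof of (c) and Theorem \ref{th.free} give unital embeddings $\bC\bF_2\subset\cA\subset M_k(\bC\bF_2)$. Both filtrations come from finite generating sets, so these embeddings multiply degrees by at most a constant.
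\end{proof}

The remaining case of the residual finiteness theorem of \cite{BCF} also has a linear bound.

\begin{proposition}\label{pr.four}
For $1\le s\le\infty$ and $n\ge1$ we have $D_{4,s}(n)\le8n$.
\end{proposition}
\begin{proof}
Let $\cP\cong\cA(S_4^+)$ be the subalgebra generated by the $p_{ij}$. It is a retract of $\cA$, so it is separated in dimension $4$ by Theorem \ref{th.known}(b). For $\nu\in[4]^2$ and $g\ne0$ put $c_\nu^g=u_\nu^g-p_\nu$. Let $\cF_m$ be the span of the products $a_0c^{g_1}_{\nu_1}a_1\cdots c^{g_r}_{\nu_r}a_r$ with $r\le m$ and $a_t\in\cP$. Then $\cA_n\subset\cF_n$, so it suffices to detect the elements of $\cF_m\setminus\cF_{m-1}$ in dimension $8m$ for $m\ge1$.

We have $c_\nu^g=p_\nu c_\nu^gp_\nu$, and $c_\nu^gc_\nu^h\in\cF_1$. Hence $\cF_m/\cF_{m-1}$ is a quotient of
\begin{equation}\label{eq:four}
\bigoplus_{\nu_1,\dots,\nu_m}\ \bigoplus_{g_1,\dots,g_m\neq0}\cP p_{\nu_1}\otimes\cP_{\nu_1\nu_2}\otimes\cdots\otimes\cP_{\nu_{m-1}\nu_m}\otimes p_{\nu_m}\cP,
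\end{equation}
where $\cP_{\nu\nu'}=p_\nu\cP p_{\nu'}$ for $\nu\ne\nu'$ and $\cP_{\nu\nu}=p_\nu\cP p_\nu/\bC p_\nu$.

Fix $\nu_1,\dots,\nu_m$. Choose representations $\rho_0,\dots,\rho_m$ of $\cP$, the first and last of dimension $4$ and the others of dimension $8$. Choose unit vectors $\xi_t,\eta_t$ in the space of $\rho_t$ such that $p_{\nu_t}$ fixes $\eta_{t-1}$ and $\xi_t$ for $1\le t\le m$, and such that $\xi_t\perp\eta_t$ if $\nu_t=\nu_{t+1}$. As these choices vary, the functionals $\langle\xi_t,\rho_t(\cdot)\eta_t\rangle$ separate the corresponding tensor factor of \eqref{eq:four}. Indeed, this is immediate from Theorem \ref{th.known}(b) except for $\cP_{\nu\nu}$. An element of $p_\nu\cP p_\nu$ annihilated by all of them acts as a multiple of $p_\nu$ in every sum of two four-dimensional representations, and so lies in $\bC p_\nu$.

Let $\rho=\bigoplus_t\rho_t$, let $Q_t$ project onto $\bC(\eta_{t-1}+\xi_t)$, and let $\zeta\in\mu_s^m$. The $Q_t$ with $\nu_t=\nu$ are mutually orthogonal and dominated by $\rho(p_\nu)$. Therefore
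\[
\pi(u_\nu^g)=\rho(p_\nu)+\sum_{t:\ \nu_t=\nu}(\zeta_t^g-1)Q_t
\]
defines a representation of dimension $8m$. The coefficient $\langle\xi_0,\pi(\cdot)\eta_m\rangle$ vanishes on $\cF_{m-1}$, and on the summands of \eqref{eq:four} with other positions $\nu_t$. On the remaining summands it equals
\[
\prod_{t=1}^m\frac{\zeta_t^{g_t}-1}{2}\ \prod_{t=0}^m\langle\xi_t,\rho_t(a_t)\eta_t\rangle .
\]
The functions $\zeta^g-1$ with $g\neq0$ are linearly independent on $\mu_s$, so these functionals separate \eqref{eq:four}.
\end{proof}

\section{Bounded generation}\label{se.gen}

Throughout this section $\bK=H_{N-1}^{s+}$.

\begin{theorem}\label{th.bounded}
Let $1\le s\le\infty$.
\begin{enumerate}
\item[(a)] If $N\ge6$, and $I\subset[N]$ satisfies $N\in I$ and $|I|\ge5$, then $H_N^{s+}=\bK\,H_I^{s+}\,\bK$. In particular $H_N^{s+}$ is a product of three $S_N$-conjugates of $\bK$.
\item[(b)] If $N\ge5$, then $H_N^{s+}\ne S_N\,\bK\,S_N\,\bK\,S_N$.
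\item[(c)] If $N=5$, then $S_5$ and $\bK$ topologically generate $H_5^{s+}$, but no finite product of copies of them equals $H_5^{s+}$.
\end{enumerate}
\end{theorem}

For $N=4$ even topological generation fails, because the $p_{ij}$ commute in every convolution product of $q_{S_4}$ and $q_\bK$.

The proof uses two auxiliary results. Fix $I$ as in (a). Let $V_I^\bg\subset V^\bg$ be the span of the basis tensors with all indices in $I$, and put $W_I^\bg=W^\bg\cap V_I^\bg$. This is the space $W^\bg$ of the quantum group $H_I^{s+}$. Let $\cU^\bg$ be the $*$-algebra of matrices $(\phi(q_\bK(u^\bg_{\bi\bj})))_{\bi,\bj}$, where $\phi$ ranges over the linear functionals on $\cA(\bK)$. It is the commutant of $\hom_\bK(V^\bg,V^\bg)$. The latter is a $*$-algebra spanned by real matrices, so $\cU^\bg$ is stable under transposition.

\begin{proposition}\label{pr.cyclic}
The linear span of $\cU^\bg W_I^\bg$ contains $W^\bg$.
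\end{proposition}
\begin{proof}
Let $\bL=H^{s+}_{I\setminus\{N\}}$, and write $\iota$ for any of the inclusions $V_I^\bh\to V^\bh$. We first observe that the compression
\begin{equation}\label{eq:res}
\hom_\bK(V^\bh,V^\bg)\to\hom_\bL(V_I^\bh,V_I^\bg),\qquad T\mapsto T'=\iota^*T\iota,
\end{equation}
is bijective. Both $\bK$ and $\bL$ fix $e_N$ and act on at least four other indices. By Theorem \ref{th.known}(a), each side has a basis indexed by a set of legs, which carry the index $N$, together with a non-crossing partition of the other legs into balanced blocks. Compression takes one basis to the other.

Let $T\in\hom_\bK(V^\bg,V^\bg)$ be the orthogonal projection onto $(\cU^\bg W_I^\bg)^\perp$. Every contraction $\kappa$ of $V^\bg$ satisfies $\kappa\iota=\iota\kappa'$, and $T'$ vanishes on $W_I^\bg=\bigcap_\kappa\ker\kappa'$. By semisimplicity, $T'=\sum_\kappa R_\kappa'\kappa'$ for some $\bL$-intertwiners $R_\kappa'$. Lift these through \eqref{eq:res} to $\bK$-intertwiners $R_\kappa$. Then $T-\sum_\kappa R_\kappa\kappa$ has zero compression, and so is zero. Hence $T$ vanishes on $W^\bg=\bigcap_\kappa\ker\kappa$.
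\end{proof}

\begin{lemma}\label{le.diag}
For $N\ge5$, the quantum group $H_N^{s+}$ is topologically generated by $S_N^+$ and the group of matrices $\diag(1,\dots,1,\zeta)$, $\zeta\in\mu_s$.
\end{lemma}
\begin{proof}
Let $\xi\in V^\bg$ be fixed by both. By Theorem \ref{th.known}(a) for $S_N^+$, we can write $\xi=\sum_\lambda c_\lambda\xi_\lambda$, where $\xi_\lambda$ is the vector attached to the non-crossing partition $\lambda$. We must show that $c_\lambda\ne0$ only if all blocks of $\lambda$ are balanced.

Suppose not, and let $B$ be an unbalanced block of least size among the partitions with $c_\lambda\ne0$. Consider the component of $\xi$ in which the index $N$ occurs exactly at the legs in $B$. The diagonal matrices act on it by a non-trivial character, so it is zero. A partition contributes to it only if $B$ is a union of its blocks. One of these blocks is then unbalanced, so if $c_\lambda\neq0$, minimality forces $B$ itself to be a block. The component is therefore
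\[
\sum_{\lambda\ni B}c_\lambda\,\xi_{\lambda\setminus\{B\}},
\]
computed in dimension $N-1\ge4$. These vectors are linearly independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.bounded}]
(a) Let $q_I$ be the quotient map for $H_I^{s+}$. Suppose that $x$ has degree $n\ge1$ and symbol $(X^\bg)$, and that $(q_\bK*q_I*q_\bK)(x)=0$. For $\xi,\eta\in W_I^\bg$, Corollary \ref{cor.functionals} applied to $H_I^{s+}$ provides a functional $\Phi^\bg_{\xi,\eta}$. The map $q_I$ does not raise degrees, and it shortens every monomial that involves an index outside $I$. So $\Phi^\bg_{\xi,\eta}\circ q_I$ vanishes on $\cA_{n-1}$ and sends $u^\bh_{\bi\bj}$ to $\delta_{\bg\bh}\xi_\bi\eta_\bj$ for all $\bi,\bj\in[N]^n$.

Apply $\phi\otimes\Phi^\bg_{\xi,\eta}\otimes\psi$ to $(q_\bK*q_I*q_\bK)(x)$, with $\phi$ and $\psi$ arbitrary. Since $\cA_{n-1}$ is a subcoalgebra, \eqref{eq:symbol} gives
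\[
(X^\bg,\,T_1\xi\otimes T_2^\tp\eta)=0\qquad\text{for all }T_1,T_2\in\cU^\bg .
\]
By Proposition \ref{pr.cyclic}, $X^\bg$ pairs to zero with $W^\bg\otimes W^\bg$. So every $X^\bg$ vanishes, a contradiction. For the last assertion take $I=\{2,\dots,N\}$.

(b) Regard permutations as characters of $\cA$. The homomorphism in Definition \ref{def.prod} is the direct sum of the maps $\sigma_0*q_\bK*\sigma_1*q_\bK*\sigma_2$ with $\sigma_i\in S_N$. The map $q_\bK*\sigma_1*q_\bK$ sends $p_{NN}$ to $\sigma_1(p_{NN})\in\{0,1\}$, so it annihilates $p_{NN}$ or $p_{N1}$. The outer factors only permute rows and columns. Thus every summand annihilates some $p_{ij}$. On the other hand, list all the $p_{ij}$, and between any two neighbours insert one that shares no row or column with either. The product is non-zero by Corollary \ref{cor.functionals}(b), and it lies in the kernel.

(c) A quantum subgroup containing $S_5$ and $H_4^{s+}$ contains $S_5^+$ by Theorem \ref{th.known}(d). It also contains all diagonal matrices over $\mu_s$, so it is $H_5^{s+}$ by Lemma \ref{le.diag}.

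A finite convolution product of $q_{S_5}$ and $q_\bK$ maps the algebra generated by the $p_{ij}$ into a finite tensor product of copies of $\cA(S_5)$ and $\cA(S_4^+)$. By Theorem \ref{th.known}(b), this tensor product is separated by representations of some bounded dimension $d$. The non-zero element constructed in the proof of Proposition \ref{pr.lower}(c) is then in the kernel.
\end{proof}

\section{Inner faithful matrix models of dimension two}\label{se.inner}

The {\it Hopf image} of a $*$-homomorphism $\pi$ on $\cA(\bG)$ is the smallest quantum subgroup of $\bG$ through which $\pi$ factors, and $\pi$ is {\it inner faithful} if its Hopf image is $\bG$ \cite{BB2}. The Hopf image of a character is a classical group, so the dimension in the next theorem is the least possible.

\begin{theorem}\label{th.two}
Let $N\ge5$ and $1\le s\le\infty$, or let $N=4$ and $s=1$. Then there is an inner faithful $*$-homomorphism $\cA(H_N^{s+})\to M_2(\bC)$.
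\end{theorem}

Let $\Lambda=\bZ_2*\bZ_2*\bZ_s$, with generators $\gamma_1,\gamma_2,\gamma_3$. We need an instance of the classical fact that free products of cyclic groups are groups of rotations.

\begin{lemma}\label{le.rot}
There is a representation $w:\Lambda\to U_2$ under which no non-trivial element is a scalar.
\end{lemma}
\begin{proof}
Let $\zeta\in\mu_s$ have order $s$, and let $z$ be a point of the circle that is transcendental over $\bQ(\zeta)$. Let $E_\pm$ be the projections onto $v_+=\frac15(3,4)$ and $v_-=\frac15(-4,3)$, and put $R=zE_++z^{-1}E_-$. Define
\[
w(\gamma_k)=R^k\diag(\lambda_k,1)R^{-k},\qquad(\lambda_1,\lambda_2,\lambda_3)=(-1,-1,\zeta).
\]
A non-trivial reduced word is sent to $R^{k_0}C_1R^{k_1}\cdots C_mR^{k_m}$, where all $k_t\ne0$ and each $C_t$ has the form $\diag(\lambda,1)$ with $|\lambda|=1$ and $\lambda\ne1$. In the basis $v_\pm$ the entries of $C_t$ are $(9\lambda+16)/25$, $(16\lambda+9)/25$ and $12(1-\lambda)/25$, and none of them is zero. So the product is a Laurent polynomial in $z$ over $M_2(\bQ(\zeta))$ whose leading coefficient has rank one. As $z$ is transcendental, it is not a scalar.
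\end{proof}

\begin{proof}[Proof of Theorem \ref{th.two}]
The block diagonal matrix
\[
\frac12\begin{pmatrix}1+\gamma_1&1-\gamma_1\\1-\gamma_1&1+\gamma_1\end{pmatrix}\oplus
\frac12\begin{pmatrix}1+\gamma_2&1-\gamma_2\\1-\gamma_2&1+\gamma_2\end{pmatrix}\oplus\gamma_3\oplus1_{N-5},
\]
with only the first two blocks present if $N=4$, defines a surjective Hopf $*$-morphism $r:\cA\to\bC\Lambda$. In other words $\widehat\Lambda<H_N^{s+}$. Let $\sigma$ be the cycle $(1\,2\cdots N)$, and put
\[
\rho=w\circ r,\qquad\pi=\sigma*\rho:\cA\to M_2(\bC).
\]
Let $\bG$ be the Hopf image of $\pi$ and let $J=\ker q_\bG$. The representations that annihilate $J$ are closed under convolution and under passage to the contragredient $\pi^\vee(x)=\pi(Sx)^\tp$, where $S$ is the antipode. In particular $J$ is annihilated by
\[
\pi^\vee*\pi=\rho^\vee*\sigma^{-1}*\sigma*\rho=(\overline w\otimes w)\circ r .
\]
By Lemma \ref{le.rot}, $\overline w\otimes w$ is a faithful representation of $\Lambda$. Hopf ideals of $\bC\Lambda$ correspond to normal subgroups, so $r(J)=0$, that is, $\widehat\Lambda<\bG$.

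It follows that $\rho$ annihilates $J$, and hence so does $\pi*\rho^\vee=\sigma*(\rho*\rho^\vee)$. Since $w\otimes\overline w$ has a fixed vector, this representation contains $\sigma$. Thus $\sigma$ is a classical point of $\bG$. The characters of $\Lambda$ supply the transposition $(1\,2)$, so $S_N<\bG$.

The intersection $\bG\cap S_4^+$ now contains $S_4$ and the non-classical quantum group $\widehat{\bZ_2*\bZ_2}$. It equals $S_4^+$ by Theorem \ref{th.known}(c), which settles the case $N=4$. For $N\ge5$, Theorem \ref{th.known}(d) gives $S_N^+<\bG$. The characters of $\Lambda$, conjugated by $S_N$, also supply the diagonal matrices of Lemma \ref{le.diag}. Therefore $\bG=H_N^{s+}$.
\end{proof}

\end{document}
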